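# Using Commuting Perturbations to Obtain Coherent Oscillations at Arbitrarily Small Entropy Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberreiter, Seifert and Barato conjectured that a finite Markov jump process whose slowest mode has eigenvalue $-\alpha+i\omega$, with $\omega\ge\alpha$, produces entropy at a rate of at least $\omega^2/\alpha$. We disprove the conjecture by combining two irreversible perturbations that preserve the invariant measure, one of which commutes with the generator. We show further that no positive lower bound in terms of the slow eigenvalues exists: every finite, conjugation-invariant set in the open left half-plane is the slow spectrum of a process with arbitrarily small entropy production. The conjectured inequality does hold with a constant depending only on the number of states, and that constant must decay at least exponentially. We also give an explicit counterexample with 26 states.

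## 1 Introduction and Motivation

Biochemical clocks and other small autonomous oscillators are commonly modelled by continuous-time Markov chains. If the nonzero eigenvalue of the generator with largest real part is $\lambda=-\alpha+i\omega$, correlations oscillate with period $2\pi/\omega$ and decay over the time $1/\alpha$. The quality of the clock is measured by the number of coherent oscillations, $\mathcal N=\omega/(2\pi\alpha)$.

A reversible generator has real spectrum, so oscillations require a positive entropy production rate $\sigma$. How large $\sigma$ has to be is a basic question of stochastic thermodynamics [CWOT15, BS17]. On the basis of extensive numerical evidence, Oberreiter, Seifert and Barato [OSB22] proposed a universal answer. They conjectured that the entropy produced per period, $2\pi\sigma/\omega$, is at least $4\pi^2\mathcal N$ whenever $\mathcal N\ge 1/(2\pi)$. Equivalently, every finite Markov process should satisfy

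$$
\sigma\ \ge\ \frac{\omega^2}{\alpha}\qquad\text{whenever }\omega\ge\alpha. \tag{1}
$$

Several related results support (1). It has been derived for stochastic limit cycles in the weak-noise regime [SF25, NI25]. Ohga, Ito and Kolchinsky [OIK23] bounded $\omega/\alpha$ in terms of cycle affinities. Bounds that do involve $\sigma$ were obtained by Shiraishi [Shi23] and by Kolchinsky, Ohga and Ito [KOI24], but these also depend on the size of an observable or on other non-spectral data. The closest general estimate is (1) multiplied by a factor that measures the localisation of the eigenfunction; see Lemma 1 and [Gu26]. We know of no earlier proof of (1) or counterexample to it.

That estimate suggests placing the oscillation on a set of small probability, where it is cheap to drive. However, escape from such a set normally gives a real mode that is slower than the oscillation, and then (1) does not apply. The difficulty is to remove this real mode.

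Our approach comes from the work of Duncan, Nüsken and Pavliotis [DNP17] on Langevin samplers. They add a skew-adjoint perturbation that preserves the invariant measure and commutes with the generator. It moves eigenvalues parallel to the imaginary axis and has no effect on its own kernel. We use a perturbation of this kind to create the oscillation. The obstructing real mode lies in its kernel, where we act with a second, non-commuting perturbation. As in [HHS93, LNP13], this redistributes the decay rates while conserving their sum. The two perturbations can be tuned independently, and the resulting spectrum is explicit.

We obtain three results.

* The localisation factor in Lemma 1 is asymptotically optimal for each of its values in $(0,1)$. In particular (1) is false, even for modes that occupy 99% of the stationary probability (Theorem 1).
* On $N$ states, (1) holds with the prefactor $N^{-6N^2}$. For large $N$ it fails with the prefactor $e^{-cN}$, for some $c>0$ (Theorem 2).
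* Every slow spectrum can be realised with arbitrarily small $\sigma$ (Theorem 3).

Section 2 introduces the setting and a family of chains with computable spectrum. Section 3 studies the commuting perturbation, and Section 4 contains the main theorems. Section 5 works out a small example, and Section 6 lists the questions that remain. Technical proofs are collected in two appendices. No proof depends on the cited literature.

## 2 Construction of General Markov Networks

### 2.1 Background and Preliminaries

A *network* is an irreducible generator on a set of $N<\infty$ states,

$$
(Qf)(x)=\sum_{y\ne x}q(x,y)\big(f(y)-f(x)\big),
$$

such that $q(x,y)>0$ if and only if $q(y,x)>0$. We write $\nu$ for its invariant law and $\Pi f=\nu(f)$ for the projection onto constants. The *exit rate* of $x$ is $\sum_{y\neq x}q(x,y)$. With $F_{xy}=\nu(x)q(x,y)$, the entropy production rate is

$$
\sigma=\sum_{\{x,y\}}(F_{xy}-F_{yx})\log\frac{F_{xy}}{F_{yx}},
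$$

where the sum runs over unordered pairs joined by an edge.

The $N-1$ nonzero eigenvalues of $Q$ are called *nontrivial*. The *gap* is the smallest value of $-\operatorname{Re}\lambda$ among them. An eigenvalue $\lambda=-\alpha+i\omega$ with $\omega>0$ is *dominant* if $\alpha$ equals the gap. It is *strictly dominant* if, in addition, it is simple and $\lambda,\bar\lambda$ are the only eigenvalues with real part $-\alpha$.

Multiplying all rates by a constant multiplies $\alpha$, $\omega$ and $\sigma$ by that constant. We may therefore take $\alpha=1$ when convenient.

### 2.2 Comparison Criteria

The localisation of a function $f\neq0$ is measured by

$$
\eta(f)=\frac{\nu(|f|^2)}{\|f\|_\infty^2}\in(0,1].
$$

**Lemma 1.** *If $Qf=(-\alpha+i\omega)f$ with $f\ne0$ and $\alpha>0$, then $\sigma\ge\eta(f)\,\omega^2/\alpha$.*

*Proof.* See Appendix A. ∎

This lemma is not new. The argument is of the type used in [OIK23, Shi23], and we recall the statement from [Gu26]. Conjecture (1) asserts that $\eta(f)$ can be dropped when the eigenvalue is dominant and $\omega\ge\alpha$.

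### 2.3 Countdown Networks

Fix $n\ge1$, $\theta\in(0,1)$ and numbers $1=h_0\ge h_1\ge\dots\ge h_n>0$. Extend the sequence by $h_j=\theta^{j-n}h_n$ for $j\ge n$, and set

$$
H(w)=\sum_{j\ge0}h_jw^j,\qquad R(w)=(1-\theta w)H(w).
$$

Then $R$ is a polynomial of degree at most $n$. Define a stochastic matrix $P$ on $\{0,\dots,n\}$ by

$$
\begin{aligned}
&P(0,j)=h_j-h_{j+1}\quad(0\le j<n), && P(0,n)=h_n,\\
&P(j,j-1)=1\quad(1\le j<n), && P(n,n)=\theta,\quad P(n,n-1)=1-\theta .
\end{aligned}
$$

Let $\nu$ be its invariant law. For $r,\kappa>0$, the *countdown network* is

$$
Q=r(P-I)+\kappa(\Pi-I). \tag{2}
$$

The second term commutes with the first and makes every rate positive.

**Lemma 2.** *The generator (2) is a network with invariant law $\nu$ and exit rates at most $r+\kappa$. Moreover:*

*(a) $\nu(j)=h_j/H(1)$ for $j<n$, and $\nu(n)=h_n/((1-\theta)H(1))$. The exit rate of state $n$ is $r(1-\theta)+\kappa(1-\nu(n))$.*

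*(b) Each zero $w$ of $R$ gives the eigenvalue $-\kappa-r+r/w$, with the same multiplicity. All remaining nontrivial eigenvalues equal $-\kappa-r$.*

*(c) The entropy production satisfies*

$$
\sigma\le \frac{2r^{3/2}}{\sqrt{\kappa(1-\theta)}}\sum_{j=1}^n\sqrt{h_j}.
$$

*Proof.* See Appendix A. ∎

## 3 Perturbation by a Commuting Circulation

Let $Q_{\rm b}$ be a network, called the *base*, with rates $q_{\rm b}$, gap $g_{\rm b}$ and entropy production $\sigma_{\rm b}$. Mark a state $s$, and let $k$ be its exit rate and $p$ its stationary probability.

We replace $s$ by a ring $\mathbb Z/L\mathbb Z$ with $L\ge3$. For a ring state $j$ and a base state $y\ne s$, set

$$
q(y,j)=\frac{q_{\rm b}(y,s)}{L},\qquad q(j,y)=q_{\rm b}(s,y),\qquad q(j,j+1)=a,\qquad q(j,j-1)=b,
$$

where $a>b>0$. All other rates are unchanged.

The new generator has the form $Q=\mathcal L_0+\mu\mathcal A$, with $\mu=a-b$. Here $\mathcal L_0$ is obtained by replacing both $a$ and $b$ by their mean, and

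$$
(\mathcal Af)(j)=\tfrac12\big(f(j+1)-f(j-1)\big)\ \text{ on the ring},\qquad \mathcal Af=0\ \text{ elsewhere}.
$$

The operator $\mathcal A$ is skew-adjoint in $L^2(\nu)$, and the proof below shows that it commutes with $\mathcal L_0$. This is the structure of [DNP17, Sections 4.2–4.3].

Given $D,\omega>0$ with $\beta:=(\omega/D)\tan(\pi/L)<1$, we choose

$$
a+b=\frac{D}{1-\cos(2\pi/L)},\qquad a-b=\frac{\omega}{\sin(2\pi/L)}. \tag{3}
$$

Then $(a-b)/(a+b)=\beta$, so both rates are positive.

**Proposition 1.** *The spectrum of $Q$ consists of that of $Q_{\rm b}$ together with*

$$
\lambda_m=-k-(a+b)\Big(1-\cos\frac{2\pi m}{L}\Big)+i(a-b)\sin\frac{2\pi m}{L},\qquad 1\le m<L. \tag{4}
$$

*The eigenvalue $\lambda_1=-(k+D)+i\omega$ has an eigenfunction with $\eta=p$, and it is strictly dominant if $k+D<g_{\rm b}$. The entropy production is*

$$
\sigma=\sigma_{\rm b}+p\,(a-b)\log\frac ab=\sigma_{\rm b}+p\,\frac{\omega^2}{D}\cdot\frac{\operatorname{artanh}\beta}{\beta\cos^2(\pi/L)}. \tag{5}
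$$

*Proof.* The invariant law gives mass $p/L$ to each ring state and is unchanged elsewhere. On functions that are constant on the ring, $\mathcal A$ vanishes and $\mathcal L_0$ acts as $Q_{\rm b}$.

A complementary subspace is spanned by the functions $f_m$, $1\le m<L$, equal to $e^{2\pi imj/L}$ on the ring and to zero elsewhere. Each $f_m$ sums to zero over the ring, so $\mathcal L_0f_m$ vanishes off the ring. It follows that $f_m$ is an eigenfunction of both $\mathcal L_0$ and $\mathcal A$. This proves that the two operators commute, and it gives (4).

Clearly $\eta(f_1)=p$. The real part in (4) is largest exactly at $m=1$ and $m=L-1$, which proves the claim about dominance.

Each base edge at $s$ has been split into $L$ edges, each carrying the fraction $1/L$ of both fluxes. Its contribution to $\sigma$ is therefore unchanged. The ring edges contribute $p(a-b)\log(a/b)$. Finally, $\log(a/b)=2\operatorname{artanh}\beta$, and (3) gives the second form of (5). ∎

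**Remark 1.** The oscillation is visible in a stationary correlation function. The normalised autocorrelation of $\operatorname{Re}f_1$ is exactly $e^{-(k+D)t}\cos\omega t$.

**Remark 2.** A reversible base cannot give a counterexample. In that case, the indicator function of $s$ in the variational formula for the gap gives $g_{\rm b}\le k/(1-p)$. If $\lambda_1$ is dominant, then $\alpha=k+D\le k/(1-p)$, that is, $D\le p\alpha$. Now (5) implies $\sigma\ge p\omega^2/D\ge\omega^2/\alpha$. We therefore need a second irreversible perturbation, which raises the gap of the base above $k/(1-p)$.

## 4 The Cost of a Slow Oscillation

We first apply Proposition 1 to two countdown networks. We then extend the construction to arbitrary slow spectra.

### 4.1 Prescribed Localisation

**Theorem 1.** *Let $\eta_0\in(0,1)$ and $\varepsilon>0$. There is $\Omega\geq 1$ such that, for all $\alpha>0$ and $\omega\ge\Omega\alpha$, some network has the following properties.*

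*(a) The eigenvalue $\lambda=-\alpha+i\omega$ is strictly dominant, and its eigenfunction has $\eta=\eta_0$.*

*(b) All nontrivial eigenvalues other than $\lambda,\bar\lambda$ have real part at most $-3\alpha$.*

*(c) $\sigma\le(1+\varepsilon)\,\eta_0\,\omega^2/\alpha$.*

Thus Lemma 1 cannot be improved in the limit of high coherence. Any choice with $(1+\varepsilon)\eta_0<1$ contradicts (1).

*Proof.* Take $\alpha=1$. As base, use the countdown network with $r=3$, $\theta=\eta_0^{1/n}$ and $h_j=\theta^j$, and mark $s=n$. For this choice $P$ is the time reversal of the winning-streak chain of [LPW09].

Here $R\equiv1$, so Lemma 2 gives

$$
g_{\rm b}=3+\kappa,\qquad p=\eta_0,\qquad k=3\big(1-\eta_0^{1/n}\big)+\kappa(1-\eta_0).
$$

Fix $n$ large and $\kappa$ small, so that $k\le1/4$ and $(1-k)^{-1}\le1+\varepsilon/2$. The base is now fixed and $\sigma_{\rm b}$ is finite. Choose $\Omega\ge1$ with $\sigma_{\rm b}<\varepsilon\eta_0\Omega^2/2$.

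For $\omega\ge\Omega$, apply Proposition 1 with $D=1-k$ and $L$ large. This gives (a). For $2\le m\le L-2$ we have

$$
-\operatorname{Re}\lambda_m\ge k+4D\cos^2(\pi/L).
$$

As $L\to\infty$, the right side tends to $4-3k>3$, which gives (b). In the same limit, (5) tends to

$$
\sigma_{\rm b}+\frac{\eta_0\,\omega^2}{1-k}<(1+\varepsilon)\eta_0\,\omega^2,
$$

which gives (c). ∎

### 4.2 Prescribed Number of States

The base used above has a fixed cost, which becomes negligible only for large $\omega/\alpha$. We now make that cost small as well, and show that there is a limit to how small it can be.

**Theorem 2.**

*(a) Every network on $N$ states with a dominant eigenvalue $-\alpha+i\omega$, $\omega\ge\alpha$, satisfies*

$$
\sigma\ge N^{-6N^2}\,\frac{\omega^2}{\alpha}.
$$

*(b) For all $\alpha,\omega>0$ there are $c>0$ and $N_0$, depending only on $\omega/\alpha$, with the following property. For every $N\ge N_0$, some network on $N$ states has strictly dominant eigenvalue $-\alpha+i\omega$ and*

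$$
\sigma\le e^{-cN}\,\frac{\omega^2}{\alpha}.
$$

*Proof.* Part (a) is proved in Appendix B. For (b), take $\alpha=1$ and use the countdown network with

$$
r=1,\qquad\theta=\tfrac12,\qquad h_1=\dots=h_n=2^{-n}\xi,\qquad \xi=\frac1{20n}.
$$

*Step 1: the zeros of $R$.* Writing $w=2v$, we have

$$
R=(1-v)(1+E)+\xi v^n,\qquad E=2^{-n}\xi\sum_{j=1}^{n-1}(2v)^j .
$$

Suppose that $R$ vanishes at a point with $|v|\le1+\xi/2$. Then $|v|^j\le e^{1/40}<1.03$ for $j\le n$, and hence $|E|<0.06$. The equation $R=0$ reads

$$
v-1=\frac{\xi v^n}{1+E}. \tag{6}
$$

It implies $|v-1|<1.1\xi$, and so $|v^n-1|\le e^{0.055}-1<0.06$. Therefore

$$
\Big|\frac{v^n}{1+E}-1\Big|\le\frac{0.12}{0.94}<\frac12 .
$$

By (6), $\operatorname{Re}v>1+\xi/2$, which is a contradiction. All zeros of $R$ thus satisfy $|w|>2+\xi$. Lemma 2(b) now gives

$$
g_{\rm b}>\kappa+1-\frac1{2+\xi}\ge\kappa+\frac12+D,\qquad D:=\frac\xi5=\frac1{100n}.
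$$

*Step 2: the ring.* Mark $s=n$. Its probability $p$ does not depend on $\kappa$, and $p\le2^{1-n}\xi$. Choose

$$
\kappa=\frac{1/2-D}{1-p}\in\Big[\frac13,1\Big].
$$

By Lemma 2(a), $k=\frac12+\kappa(1-p)=1-D$. Hence $k+D=1<g_{\rm b}$.

Given a large $N$, put $n=\lfloor N/C_0\rfloor$ and $L=N-n$. We choose $C_0\ge2$, depending on $\omega$, so large that $\beta=100\,n\omega\tan(\pi/L)\le1/2$. Proposition 1 gives a network on $N$ states with strictly dominant eigenvalue $-1+i\omega$. By (5) and Lemma 2(c),

$$
\sigma\le C\big(n2^{-n/2}+\omega^22^{-n}\big)
$$

with an absolute constant $C$. This proves (b). ∎

### 4.3 Arbitrary Slow Spectra

One might try to repair (1) by requiring the oscillation to be well separated from the other modes, or by allowing the bound to depend on further eigenvalues. The next result excludes both possibilities.

**Theorem 3.** *Let $M>0$, and let $\Lambda$ be a nonempty finite multiset in the strip $\{-M<\operatorname{Re}\lambda<0\}$ that is invariant under complex conjugation. For every $\varepsilon>0$ there is a network with $\sigma<\varepsilon$ whose nontrivial eigenvalues in $\{\operatorname{Re}\lambda\ge-M\}$ are exactly $\Lambda$, counted with multiplicity. Its exit rates are bounded by a constant that depends only on $\Lambda$ and $M$.*

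The proof adjusts the coefficients of a power series without changing its zeros in a disc. Related devices appear in the realisation of prescribed nonzero spectra by nonnegative matrices [BH91, KOR00]. Here we must also control the entropy production.

*Proof.* Fix $\kappa>0$ such that $\operatorname{Re}\lambda+\kappa<0$ for all $\lambda\in\Lambda$. Fix $r\ge2M$ so large that the numbers

$$
z_\lambda=1+\frac{\lambda+\kappa}{r}
$$

lie in the open unit disc. They are nonzero, since $\operatorname{Re}z_\lambda>1/2$. Fix also

$$
\max_\lambda|z_\lambda|<\theta<c<c'<1,\qquad\text{and put}\qquad\chi(w)=\prod_{\lambda\in\Lambda}(1-z_\lambda w).
$$

For arbitrarily small $\delta>0$ we shall find a real polynomial $U$ with $U(0)=1$ and no zeros in $\{|w|\le2\}$, such that the coefficients of $H=\chi U/(1-\theta w)$ satisfy

$$
h_1=\delta,\qquad 0<h_{j+1}\le c'h_j\quad(j\ge1). \tag{7}
$$

This suffices. Indeed, $h_{j+1}=\theta h_j$ for $j\ge n:=\deg(\chi U)$, so $H$ defines a countdown network with $R=\chi U$. By Lemma 2(b), the zeros of $\chi$ give exactly the eigenvalues $\Lambda$. All other nontrivial eigenvalues have real part less than $-\kappa-r/2<-M$. The exit rates are at most $r+\kappa$. Finally, Lemma 2(c) and (7) give $\sigma\le C\sqrt\delta$, with $C$ independent of $\delta$ and $n$.

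*Step 1: modifying the logarithm.* Near $w=0$,

$$
\log\frac{\chi(w)}{1-\theta w}=\sum_{j\ge1}\ell_jw^j,\qquad \ell_j=\frac1j\Big(\theta^j-\sum_{\lambda\in\Lambda} z_\lambda^j\Big).
$$

The $\ell_j$ are real, and $\ell_j\sim\theta^j/j$. For large $J$ we therefore have $0<\ell_{j+1}\le c\,\ell_j$ for all $j\ge J$. Moreover, $\delta:=c^{1-J}\ell_J$ tends to zero as $J\to\infty$. Take $J$ so large that $\delta\le c'-c$, and define

$$
A(w)=\sum_{j=1}^{J-1}\delta c^{j-1}w^j+\sum_{j\ge J}\ell_jw^j .
$$

This differs from the preceding logarithm by a real polynomial $u$ with $u(0)=0$. Hence

$$
e^{A(w)}=\frac{\chi(w)\,e^{u(w)}}{1-\theta w}.
$$

*Step 2: monotonicity.* Write $\preceq$ for coefficientwise inequality of power series. The coefficients of $A$ are positive, and $A\preceq\delta w+cwA$. Multiplying by $A^{m-1}/m!$ and summing over $m\ge1$, we obtain

$$
e^A-1\preceq\delta w\,e^A+cw\,(e^A-1).
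$$

Let $h_j^\infty$ be the coefficients of $e^A$. They are positive, $h_1^\infty=\delta$, and the last display gives $h^\infty_{j+1}\le(\delta+c)h_j^\infty$ for $j\ge1$. So they satisfy (7).

*Step 3: truncation.* Let $U$ be the Taylor polynomial of $e^u$ of degree $m$. For large $m$ it has no zeros in $\{|w|\le2\}$, by uniform convergence. Also $h_j=h_j^\infty$ for $j\le m$.

It remains to check (7) for $j\ge m$. The number $\theta^{-j}h_j$ is the sum of the terms of degree at most $j$ in $\chi U$, evaluated at $w=1/\theta$. As $m\to\infty$, the polynomial $\chi U$ converges to the entire function $\chi e^u$ in the norm

$$
\Big\|\sum_i b_iw^i\Big\|=\sum_i|b_i|\,\theta^{-i}.
$$

Consequently,

$$
\sup_{j\ge m}\big|\theta^{-j}h_j-\chi(1/\theta)\,e^{u(1/\theta)}\big|\longrightarrow0 .
$$

The constant $\chi(1/\theta)e^{u(1/\theta)}$ is positive, because $|z_\lambda|<\theta$ and $\Lambda$ is invariant under conjugation. Thus, for large $m$ and all $j\ge m$, the coefficient $h_j$ is positive and $h_{j+1}/h_j$ is as close to $\theta$ as we wish. Since $\theta<c'$, this proves (7). ∎

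**Corollary 1.** *For every $\alpha,\omega>0$, the infimum of $\sigma$ over networks with strictly dominant eigenvalue $-\alpha+i\omega$ is zero. This remains true if all other nontrivial eigenvalues, apart from the conjugate, must lie to the left of any prescribed vertical line.*

**Remark 3.** Requiring a nearly uniform invariant law does not restore the conjecture. Replace each state $x$ by $n_x$ copies. Use the rate $q(x,y)/n_y$ from each copy of $x$ to each copy of $y\neq x$, and the rate $M/n_x$ between copies of $x$. This leaves $\sigma$ unchanged and adds only real eigenvalues smaller than $-M$. With $n_x=\lceil K\nu(x)\rceil$ and $K$ large, the ratio of any two stationary probabilities is arbitrarily close to one.

## 5 A Worked Example: A Network with 26 States

Consider the following base, with the first state marked:

$$
Q_{\rm b}=\begin{pmatrix}-6&5&1\\1&-9&8\\5&4&-9\end{pmatrix}
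=\begin{pmatrix}-6&3&3\\3&-9&6\\3&6&-9\end{pmatrix}
+2\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.
$$

Its invariant law is uniform, so $p=1/3$ and $k=6$. Each edge carries the net current $4/3$, and hence

$$
\sigma_{\rm b}=\tfrac43(\log5+\log2+\log5)=\tfrac43\log50.
$$

The symmetric part has nontrivial eigenvalues $-9$ and $-15$. Its gap equals the threshold $k/(1-p)=9$ of Remark 2. The skew part equalises the two decay rates. Indeed, the characteristic polynomial of $Q_{\rm b}$ is $z(z^2+24z+147)$, whose nonzero roots are $-12\pm i\sqrt3$. So $g_{\rm b}=12$.

Insert a ring with $L=24$, $a=126$ and $b=42$. By Proposition 1, the resulting network has 26 states and the eigenvalue $-\alpha+i\omega$ with

$$
\alpha=6+168\Big(1-\cos\frac\pi{12}\Big)\approx11.724,\qquad \omega=84\sin\frac\pi{12}\approx21.741.
$$

Since $\alpha<12$, this eigenvalue is strictly dominant, and $\omega>\alpha$. Nevertheless,

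$$
\sigma=\tfrac43\log50+28\log3\approx35.98,\qquad\text{whereas}\qquad\frac{\omega^2}{\alpha}\approx40.31 .
$$

The ring carries one third of the stationary probability.

## 6 Outlook and Future Work

The slow eigenvalues of a Markov network impose no positive lower bound on its entropy production. A valid bound needs further information, and either the localisation of the eigenfunction or the number of states is enough. The weak-noise results and the affinity bounds cited in Section 1 are not affected. In particular, our cheapest networks contain strongly driven cycles, but those cycles carry very little current.

We have not determined the optimal dependence on the number of states. Theorem 2 places the logarithm of the reciprocal prefactor between $cN$ and $6N^2\log N$, and closing this gap remains open. We also do not know the smallest size of a counterexample. Finally, it would be interesting to carry out the construction for overdamped Langevin dynamics with constant diffusion matrix, with divergence-free drifts in the role of the two circulations.

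## Appendix A. Proofs of Section 2

*Proof of Lemma 1.* Normalise $\nu(|f|^2)=1$. Put $J_{xy}=F_{xy}-F_{yx}$ and $S_{xy}=F_{xy}+F_{yx}$. Taking real and imaginary parts of $\nu(\bar f\,Qf)=-\alpha+i\omega$ and using stationarity, we find

$$
2\alpha=\sum_{\{x,y\}}S_{xy}|f(y)-f(x)|^2,\qquad
\omega=\sum_{\{x,y\}}J_{xy}\operatorname{Im}\big(\overline{f(x)}f(y)\big).
$$

We have $|\operatorname{Im}(\overline{f(x)}f(y))|\le\|f\|_\infty|f(y)-f(x)|$. The Cauchy–Schwarz inequality therefore gives

$$
\omega^2\le2\alpha\|f\|_\infty^2\sum_{\{x,y\}}\frac{J_{xy}^2}{S_{xy}}\le\alpha\|f\|_\infty^2\,\sigma .
$$

The last step uses $(u-v)\log(u/v)\ge2(u-v)^2/(u+v)$ for $u,v>0$. ∎

*Proof of Lemma 2.* The matrix $P$ is irreducible because $h_n>0$. Substitution shows that the law in (a) is invariant for $P$, and hence for $Q$. The statements about exit rates follow from (2).

For (b), let $T$ be the return time to $0$ of the discrete-time chain $P$ started at $0$. By construction, $\mathbb P(T>j)=h_j$ for all $j\ge0$. Hence $1-\mathbb E\,w^T=(1-w)H(w)$ for $|w|<1$. Deleting state $0$ leaves a triangular matrix whose only nonzero diagonal entry is $\theta$. Taking the Schur complement at state $0$ gives

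$$
\det(I-wP)=(1-\theta w)\big(1-\mathbb E\,w^T\big)=(1-w)R(w).
$$

So the eigenvalues of $P$ other than $1$ are the reciprocals of the zeros of $R$, together with a possible eigenvalue $0$. On functions of mean zero, $Q=rP-(r+\kappa)I$. This proves (b).

For (c), write $F_{xy}=G_{xy}+\kappa\nu(x)\nu(y)$, where $G_{xy}=r\nu(x)P(x,y)$ for $x\neq y$. If $G_{xy}\ge G_{yx}$, the contribution of the pair $\{x,y\}$ to $\sigma$ is at most

$$
G_{xy}\log\Big(1+\frac{G_{xy}}{\kappa\nu(x)\nu(y)}\Big)\le G_{xy}\sqrt{\frac{r}{\kappa\nu(y)}},
$$

since $\log(1+t)\le\sqrt t$. Stationarity gives $\sum_{x\ne y}G_{xy}=r\nu(y)(1-P(y,y))$. Therefore

$$
\sigma\le\frac{r^{3/2}}{\sqrt\kappa}\sum_{y=0}^n\big(1-P(y,y)\big)\sqrt{\nu(y)}.
$$

The term $y=0$ is at most $h_1\le\sqrt{h_1}$. For $y\ge1$ we use $\nu(y)\le h_y/(1-\theta)$, and (c) follows. ∎

## Appendix B. The Lower Bound for a Fixed Number of States

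Let $Qf=(-\alpha+i\omega)f$ with $f\neq0$ and $\omega>0$. A nonreal eigenvalue requires $N\ge3$. Put $\tau=\tan(\pi/N)\le\sqrt3$.

We first construct a function comparable to $|f|$ that decays more slowly than $f$ does. This is a quantitative form of the Dmitriev–Dynkin bound [DD46] on the eigenvalues of a generator.

**Lemma 3.** *There is a function $\varphi$ with $e^{-4}|f|\le\varphi\le|f|$ and $Q\varphi\ge(-\alpha+\tau\omega)\varphi$.*

*Proof.* On $Y=\{f\ne0\}$ put $\zeta_x=f(x)/|f(x)|$. Assign to each ordered pair in $Y$ the cost

$$
\gamma(x,y)=1-\operatorname{Re}\big[(1-i\tau)\,\bar\zeta_x\zeta_y\big]\le2+\tau<4 .
$$

Consider a cycle $x_1,\dots,x_m$ with $m\le N$, and expand $\zeta_{x_j}=\sum_{l=0}^{m-1}c_le^{ij t_l}$, where $t_l=2\pi l/m$. The total cost of the cycle is

$$
m\sum_{l=0}^{m-1}|c_l|^2\,(1-\cos t_l-\tau\sin t_l).
$$

Each term is nonnegative. This is clear if $\sin t_l\le0$. Otherwise $2\pi/N\le t_l<\pi$, and then $(1-\cos t_l)/\sin t_l=\tan(t_l/2)\ge\tau$. Every closed walk decomposes into such cycles, so it has nonnegative cost.

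Let $\psi(x)$ be the infimum of the costs of all finite walks in $Y$ starting at $x$, including the empty walk. Any walk can be closed by one further step, so $-4\le\psi\le0$. Also $\psi(x)\le\gamma(x,y)+\psi(y)$, which implies

$$
e^{\psi(y)}\ge e^{\psi(x)}\big(1-\gamma(x,y)\big).
$$

Set $\varphi=|f|e^\psi$ on $Y$ and $\varphi=0$ elsewhere. For $x\in Y$ and every state $y$,

$$
\varphi(y)\ge e^{\psi(x)}\operatorname{Re}\big[(1-i\tau)\,\bar\zeta_xf(y)\big],
$$

with equality at $y=x$. Since the rates are nonnegative,

$$
(Q\varphi)(x)\ge e^{\psi(x)}\operatorname{Re}\big[(1-i\tau)\,\bar\zeta_x(Qf)(x)\big]=(-\alpha+\tau\omega)\,\varphi(x).
$$

Outside $Y$ we have $Q\varphi\ge0=\varphi$. ∎

The second ingredient bounds the distance to equilibrium using only the gap and the number of states. Estimates of this kind are developed in [SRW15].

**Lemma 4.** *Suppose that the gap equals $1$. For every integer $m\ge N$,*

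$$
\|e^{mQ}-\Pi\|_{\infty\to\infty}\le e^{-m}(6m)^N .
$$

*Proof.* Let $W=e^Q$. Its eigenvalues $z_1,\dots,z_{N-1}$ on functions of mean zero satisfy $|z_i|\le e^{-1}$. Newton's interpolation formula and the Cayley–Hamilton theorem give

$$
W^m-\Pi=\sum_{j=0}^{N-2}d_j\prod_{i=1}^{j}(W-z_i)\,(I-\Pi),
$$

where $d_j$ is the divided difference of $z^m$ at $z_1,\dots,z_{j+1}$. This divided difference is a sum of $\binom mj$ monomials of degree $m-j$, so $|d_j|\le e^{-m}(em)^j$. Each factor $W-z_i$ has norm at most $2$, and so does $I-\Pi$. The norm of the sum is therefore at most

$$
2e^{-m}\sum_{j=0}^{N-2}(2em)^j\le e^{-m}(6m)^N. \qquad ∎
$$

*Proof of Theorem 2(a).* Take $\alpha=1$, so that $\omega\ge1$ and $\tau\omega\ge\pi/N$. The semigroup preserves positivity, so Lemma 3 gives

$$
e^{mQ}\varphi\ge e^{-m+\pi m/N}\varphi .
$$

Evaluate this at a maximum point of $\varphi$ and apply Lemma 4. We obtain

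$$
\nu(\varphi)\ge\|\varphi\|_\infty\,e^{-m}\big(e^{\pi m/N}-(6m)^N\big).
$$

Choose $m=\lceil2N^2\log N\rceil\le3N^2\log N$. For $N\ge3$ we have $6m\le N^5$, so the bracket is at least $N^{2\pi N}-N^{5N}\ge e^4$. Since $e^{-4}|f|\le\varphi\le|f|$, it follows that $\nu(|f|)\ge e^{-m}\|f\|_\infty$. By Jensen's inequality,

$$
\eta(f)\ge e^{-2m}\ge N^{-6N^2}.
$$

Lemma 1 completes the proof. ∎

## References

[BH91] M. Boyle, D. Handelman. The spectra of nonnegative matrices via symbolic dynamics. *Ann. of Math.* 133 (1991).

[BS17] A. C. Barato, U. Seifert. Coherence of biochemical oscillations is bounded by driving force and network topology. *Phys. Rev. E* 95, 062409 (2017).

[CWOT15] Y. Cao, H. Wang, Q. Ouyang, Y. Tu. The free-energy cost of accurate biochemical oscillations. *Nature Physics* 11 (2015).

[DD46] N. Dmitriev, E. Dynkin. On characteristic roots of stochastic matrices. *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946).

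[DNP17] A. B. Duncan, N. Nüsken, G. A. Pavliotis. Using perturbed underdamped Langevin dynamics to efficiently sample from probability distributions. arXiv:1705.00170 (2017).

[Gu26] J. Gu. Dissipation-coherence tradeoff for stochastic oscillations. Preprint (2026). Cited from memory; details not verified.

[HHS93] C.-R. Hwang, S.-Y. Hwang-Ma, S.-J. Sheu. Accelerating Gaussian diffusions. *Ann. Appl. Probab.* 3 (1993).

[KOI24] A. Kolchinsky, N. Ohga, S. Ito. Thermodynamic bound on spectral perturbations, with applications to oscillations and relaxation dynamics. *Phys. Rev. Research* 6, 013082 (2024).

[KOR00] K. H. Kim, N. S. Ormes, F. W. Roush. The spectra of nonnegative integer matrices via formal power series. *J. Amer. Math. Soc.* 13 (2000).

[LNP13] T. Lelièvre, F. Nier, G. A. Pavliotis. Optimal non-reversible linear drift for the convergence to equilibrium of a diffusion. *J. Stat. Phys.* 152 (2013).

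[LPW09] D. A. Levin, Y. Peres, E. L. Wilmer. *Markov Chains and Mixing Times.* American Mathematical Society (2009).

[NI25] R. Nagayama, S. Ito. Duality between dissipation-coherence trade-off and thermodynamic speed limit based on thermodynamic uncertainty relation for stochastic limit cycles. Preprint (2025).

[OIK23] N. Ohga, S. Ito, A. Kolchinsky. Thermodynamic bound on the asymmetry of cross-correlations. *Phys. Rev. Lett.* 131, 077101 (2023).

[OSB22] L. Oberreiter, U. Seifert, A. C. Barato. Universal minimal cost of coherent biochemical oscillations. *Phys. Rev. E* 106, 014106 (2022).

[SF25] D. Santolin, G. Falasco. Dissipation bounds the coherence of stochastic limit cycles. *Phys. Rev. Lett.* 135, 057101 (2025).

[Shi23] N. Shiraishi. Entropy production limits all fluctuation oscillations. *Phys. Rev. E* 108, L042103 (2023).

[SRW15] O. Szehr, D. Reeb, M. M. Wolf. Spectral convergence bounds for classical and quantum Markov processes. *Comm. Math. Phys.* 333 (2015).
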